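\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\GL}{GL}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}

\begin{document}

\title{The canonical trace and linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the type of nearly Gorenstein rings of positive dimension is bounded on every linkage class of Cohen--Macaulay ideals in a regular local ring. For the class of complete intersections the bound is $2$, whatever the codimension. In dimension at least three, every nearly Gorenstein licci ring which is not Gorenstein is defined by the $2$-minors of a $2\times3$ matrix and at most one further equation.
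\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a Cohen--Macaulay local ring with canonical module $\omega_R$. The images of the homomorphisms $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, the \emph{canonical trace}, whose zero set is the non-Gorenstein locus \cite[Lemma 2.1]{HHS}. Following Herzog, Hibi and Stamate, one calls $R$ \emph{nearly Gorenstein} if $\tr(\omega_R)$ contains $\mm$. The classical measure of the failure of the Gorenstein property is the \emph{type} of $R$, the minimal number of generators of $\omega_R$. One would like to know when a large trace forces a small type, and which rings are nearly Gorenstein.

Ficarra, Herzog, Stamate and Trivedi \cite{FHST} computed the canonical trace in two basic situations. Their formula for generic determinantal rings shows that the $2$-minors of an $m\times(m+1)$ matrix of variables define a nearly Gorenstein ring of type $m$. So there is no absolute bound on the type. In codimension two they proved that the canonical trace of a generically Gorenstein graded ring of type $r$ is generated by the $(r-1)$-minors of its Hilbert--Burch matrix. Such a ring can be nearly Gorenstein only if $r\le2$. Codimension two was studied further by Ficarra \cite{Fi}, and Kimura \cite{Ki} extended the determinantal formula to Schubert cycles. Moscariello and Strazzanti \cite{MS} showed that nearly Gorenstein monomial curves in $4$-space have type at most $3$, and Miyashita \cite{Mi} found restrictions of another kind on the ideals of nearly Gorenstein rings.

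The Cohen--Macaulay ideals of height two in a regular local ring form a single linkage class, that of the complete intersections \cite{PS}. In higher codimension the members of this class, the \emph{licci} ideals, are their natural counterpart, but there is no Hilbert--Burch matrix to compute with, and there are many other linkage classes. We show that the bound in codimension two is an instance of a fact about all linkage classes.

In Section~1 we attach to a Cohen--Macaulay ideal $J$ of a regular local ring $S$ an integer $\lambda(J)\geq0$ which depends only on the linkage class of $J$ and vanishes if $J$ is licci. The invariance statements behind this go back to Buchweitz, Ulrich and Huneke \cite{Bu,BU,Hu}, and we include short proofs. Together with the criterion of \cite{FHST} they also imply that the canonical trace specializes whenever the special fiber is licci and generically Gorenstein.

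Section~2 contains the main result. If $R=S/J$ is nearly Gorenstein of positive dimension, then
\[
\type(R)\le\lambda(J)+2.
\]
In particular, \emph{a nearly Gorenstein licci ring of positive dimension has type at most two}. Theorem~\ref{main} proves the inequality for all generically Gorenstein rings for which $R/\tr(\omega_R)$ has embedding dimension less than $\dim R$, and Example~\ref{sharp} shows that this range is optimal. The idea is that two homomorphisms $\omega_R\to R$ and three elements of $\omega_R$ produce a torsion element of $J\otimes\omega_R$.

In Section~3 we study the rings of type two which remain in the licci case. They have dimension at most $4$, in accordance with the bound of Huneke and Ulrich \cite{HU} on the codimension of the non-Gorenstein locus. Theorem~\ref{class} lists those of dimension $3$ and $4$, and describes the canonical module of those of embedding dimension at least $7$.

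Two cases are left open. We obtain no bound for Artinian rings, and we do not know whether the type is bounded on a linkage class when $R/\tr(\omega_R)$ has a fixed length greater than $\dim R$.

\section{An invariant of linkage classes}

Throughout, $(S,\nn,K)$ is a regular local ring and $J$ is an ideal of height $c\ge1$ such that $R=S/J$ is Cohen--Macaulay of dimension $d$. We write $\mm=\nn/J$, $\omega=\omega_R$ and $\omega^*=\Hom_R(\omega,R)$. Modules are finitely generated, $\mu(M)$ is the minimal number of generators of $M$, and $\edim$ denotes embedding dimension.

Two ideals $I$ and $J$ of height $c$ are \emph{linked} if $I=\fa:J$ and $J=\fa:I$ for an ideal $\fa$ generated by a regular sequence of length $c$. By \cite{PS}, $S/I$ is then Cohen--Macaulay as well, and
\[
\omega_{S/J}\cong I/\fa,\qquad \omega_{S/I}\cong J/\fa .
\]
The \emph{linkage class} of $J$ consists of the ideals reached from $J$ by finitely many links. If it contains a complete intersection, then $J$ and $R$ are called \emph{licci}.

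For an $S$-module $M$ of dimension at most $d$, let $t(M)$ be its largest submodule of dimension less than $d$. If $M$ is an $R$-module, this is the torsion submodule, that is, the set of elements which vanish at all minimal primes of $R$. Let $H_1(J)$ be the first Koszul homology of a system of generators of $J$. Up to free $R$-summands it does not depend on the generators. We define
\[
\lambda(J)=\max\bigl\{\mu(t(J\otimes_S\omega)),\ \mu(t(\Sym^2\omega)),\ \mu(t(H_1(J)))\bigr\}.
\]
What we need from linkage theory is the following statement; compare \cite{Bu,BU,Hu}.

\begin{Theorem}\label{invariant}
The number $\lambda(J)$ depends only on the linkage class of $J$. If $J$ is licci, then each of $J\otimes_S\omega$, $\Sym^2\omega$ and $H_1(J)$ is zero or a maximal Cohen--Macaulay $R$-module, and $\lambda(J)=0$.
\end{Theorem}

We deduce it from two lemmas.

\begin{Lemma}\label{sym}
Let $\fb=(f_1,\dots,f_n)$ be an ideal in a ring $T$. Let $B\subseteq Z\subseteq F=T^n$ be the boundaries and cycles of degree one in the Koszul complex of $f_1,\dots,f_n$. Then $\Sym^2\fb\cong\fb F/B$. Moreover, the kernel of the multiplication map $\Sym^2\fb\to\fb^2$ embeds in $Z/B$.
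\end{Lemma}

\begin{proof}
Consider the surjection $F\otimes\fb\to\Sym^2\fb$ with $e_i\otimes f\mapsto f_i\cdot f$. Its kernel is generated by the elements $b_{ij}=e_i\otimes f_j-e_j\otimes f_i$ and the elements $z\otimes f_j$ with $z=\sum z_ie_i\in Z$. The latter are redundant, since $z\otimes f_j=\sum_iz_ib_{ij}$. The isomorphism $F\otimes\fb\cong\fb F$ takes the $b_{ij}$ to generators of $B$. This proves the first claim. Multiplication corresponds to the Koszul differential, so its kernel is $(\fb F\cap Z)/B$.
\end{proof}

For $S$-modules of dimension at most $d$ we write $M\sim M'$ if there are exact sequences
\[
0\to M\to P\to C\to0,\qquad 0\to M'\to P\to C'\to0
\]
with $C$ and $C'$ Cohen--Macaulay of dimension $d$. In this situation $t(M)\cong t(P)\cong t(M')$. Furthermore, by the depth lemma, $\depth M\ge d$ if and only if $\depth M'\ge d$.

\begin{Lemma}\label{link}
If $I$ and $J$ are linked, then
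\[
I\otimes_S\omega_{S/I}\sim J\otimes_S\omega_{S/J}
\qquad\text{and}\qquad
\Sym^2\omega_{S/J}\sim H_1(I)\oplus(S/I)^c .
\]
\end{Lemma}

\begin{proof}
Let $\fa$ define the link, and put $G=S/\fa$. As $\fa/\fa^2\cong G^c$, the multiplication map $\fa\otimes_S(J/\fa)\to\fa/\fa^2$ is injective with cokernel $(S/J)^c$. Its pushout along $\fa\otimes_S(J/\fa)\to I\otimes_S(J/\fa)$ gives an exact sequence
\[
0\to I\otimes_S\omega_{S/I}\to P\to(S/J)^c\to0 .
\]
Explicitly, $P$ is the quotient of $E=(I\otimes_SJ)\oplus\fa/\fa^2$ by the elements
\[
(a\otimes y,-ay),\quad(x\otimes a,0)\qquad(a\in\fa,\ x\in I,\ y\in J).
\]
Exchanging $I$ and $J$ we get an exact sequence $0\to J\otimes_S\omega_{S/J}\to P'\to(S/I)^c\to0$, where $P'$ is the quotient of $E$ by the elements $(a\otimes y,0)$ and $(x\otimes a,-xa)$. Since $IJ\subseteq\fa$, multiplication defines a map $\pi\colon I\otimes_SJ\to\fa/\fa^2$. The automorphism $(s,g)\mapsto(s,-g-\pi(s))$ of $E$ carries the first set of relations to the second. Hence $P\cong P'$.

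For the second claim let $I=(f_1,\dots,f_n)$, and apply Lemma~\ref{sym} to the ideal $I/\fa\cong\omega_{S/J}$ of $G$. We obtain exact sequences
\begin{gather*}
0\to\Sym^2\omega_{S/J}\to F/B\to(S/I)^n\to0,\\
0\to H_1(f_1,\dots,f_n;G)\to F/B\to I/\fa\to0 .
\end{gather*}
The Koszul homology of $f_1,\dots,f_n$ over $G$ equals the Koszul homology over $S$ of these elements together with the $c$ generators of $\fa$. Because $\fa\subseteq I$, in degree one it is $H_1(I)\oplus(S/I)^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariant}]
By Lemma~\ref{link}, a link preserves the first of the three torsion modules in the definition of $\lambda$ and exchanges the other two. It also preserves the condition that all three modules in the statement have depth at least $d$. For a complete intersection, with its minimal generators, these modules are $R^c$, $R$ and $0$.
\end{proof}

By \cite[Theorem 3.1]{FHST}, the canonical trace of a Cohen--Macaulay local ring $T$ commutes with reduction modulo a regular sequence $\xb$, provided that $T$ and $T/(\xb)$ are generically Gorenstein and the square of a canonical ideal of $T$ is Cohen--Macaulay. This criterion applies to all deformations of generically Gorenstein licci rings.

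\begin{Corollary}\label{special}
Assume that $R$ is licci and generically Gorenstein. Let $T$ be a Cohen--Macaulay local ring with a canonical module, and let $\xb$ be a $T$-regular sequence with $T/(\xb)=R$. Then $\tr(\omega_T)R=\tr(\omega_R)$.
\end{Corollary}

\begin{proof}
If $\pp$ is a minimal prime of $T$, then $\dim T/(\pp+(\xb))\ge d$. So $\pp$ lies in the preimage of a minimal prime of $R$, and it follows that $T$ is generically Gorenstein. Thus $N=\Sym^2\omega_T$ has rank one. Let $\yb$ be a lift to $T$ of a system of parameters of $R$. By Theorem~\ref{invariant}, $N/\xb N=\Sym^2\omega_R$ is a maximal Cohen--Macaulay $R$-module of rank one. Therefore
\[
\ell(N/(\xb,\yb)N)=e(\yb;R)=e(\xb,\yb;T)=e(\xb,\yb;N).
\]
Hence $N$ is maximal Cohen--Macaulay. Being torsion-free, it is isomorphic to the square of a canonical ideal, and the criterion applies.
\end{proof}

\section{The type of nearly Gorenstein rings}

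In this section we prove the main result.

\begin{Theorem}\label{main}
Assume that $R=S/J$ is generically Gorenstein but not Gorenstein, and that $\edim R/\tr(\omega)<\dim R$. Then
\[
\type(R)\le\lambda(J)+2.
\]
\end{Theorem}

The key step is the following construction of torsion elements.

\begin{Lemma}\label{key}
Let $R$ be generically Gorenstein, let $\varphi,\psi\in\omega^*$ and let $w_1,w_2,w_3\in\omega$. Choose lifts $u_i,v_i\in S$ of $\varphi(w_i),\psi(w_i)$, and set $q_{ij}=u_iv_j-u_jv_i$. Then
\begin{enumerate}
\item[(a)] $\varphi(w_i)w_j=\varphi(w_j)w_i$ and $q_{ij}\in J$ for all $i,j$;
\item[(b)] the element $\theta=q_{12}\otimes w_3-q_{13}\otimes w_2+q_{23}\otimes w_1$ belongs to $t(J\otimes_S\omega)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $R$ and $\omega$ are torsion-free, all claims can be checked at the minimal primes $\pp$ of $J$. Let $g$ be a basis element of $\omega_\pp\cong R_\pp$, and write $w_i=s_ig$ with $s_i\in S_\pp$. The first equation in (a) is now clear. If $a,b\in S_\pp$ lift $\varphi(g),\psi(g)$, then
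\[
u_i=as_i+y_i,\qquad v_i=bs_i+z_i\qquad\text{with }y_i,z_i\in J_\pp .
\]
This gives $q_{ij}\in J_\pp$. The image of $\theta$ in $(J\otimes_S\omega)_\pp$ is $\Delta\otimes g$, where
\[
\Delta=\det\begin{pmatrix}u_1&u_2&u_3\\ v_1&v_2&v_3\\ s_1&s_2&s_3\end{pmatrix}
=\det\begin{pmatrix}y_1&y_2&y_3\\ z_1&z_2&z_3\\ s_1&s_2&s_3\end{pmatrix}\in J_\pp^2 .
\]
As $J_\pp g=0$, we get $\Delta\otimes g=0$.
\end{proof}

These elements are useful when some $q_{ij}$ is a minimal generator of $J$. The next two lemmas deal with the opposite case.

\begin{Lemma}\label{rankone}
Let $V$ be a finite-dimensional $K$-vector space, and let $L\neq0$ be a matrix with entries in $V$ whose $2$-minors vanish in $\Sym^2V$. Then the rows of $L$ or the columns of $L$ span a one-dimensional $K$-vector space.
\end{Lemma}

\begin{proof}
The matrix has rank one over the polynomial ring $\Sym V$. Divide a nonzero column by the greatest common divisor of its entries, and call the result $p$. Every column of $L$ is a polynomial multiple of $p$. If $p$ has degree one, the columns are scalar multiples of $p$. If $p$ has degree zero, the rows are scalar multiples of a single row.
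\end{proof}

We use prime avoidance in the following form \cite[Theorem 124]{Ka}: if the ideal $(y)+\fb$ lies in none of finitely many primes, then some element of the coset $y+\fb$ lies in none of them.

\begin{Lemma}\label{regular}
Let $\pp\cong\omega$ be an ideal of $R$ such that $R/\pp$ is a regular local ring of dimension $d-1$. Then $R$ is Gorenstein.
\end{Lemma}

\begin{proof}
Let $y_1,\dots,y_{d-1}\in R$ lift a regular system of parameters of $R/\pp$. The ideal $\pp+(y_1,\dots,y_i)$ has height $i+1$. So by prime avoidance we can change the $y_i$ successively modulo $\pp$ to make $\yb=y_1,\dots,y_{d-1}$ an $R$-regular sequence. Since $\yb$ is also regular on $R/\pp$, the canonical module $\pp/\yb\pp$ of $R/(\yb)$ is isomorphic to $(\pp+(\yb))/(\yb)$. Hence we may assume that $d=1$ and $\omega\cong\mm$.

If $R$ is not Gorenstein, then every homomorphism $\mm\to R$ has its image in $\tr(\omega)\subseteq\mm$. It is thus an endomorphism of the canonical module, and so it is multiplication by an element of $R$. This means that $\Ext^1_R(K,R)=0$, which contradicts $\depth R=1$.
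\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis implies $d\ge1$. Let $w_1,\dots,w_r$ be minimal generators of $\omega$, so $r=\type(R)\geq2$, and let $\varphi_1,\dots,\varphi_m$ generate $\omega^*$. Put $V=\mm/\mm^2$, and let $L$ be the $r\times m$ matrix whose $(i,a)$-entry is the class of $\varphi_a(w_i)$ in $V$. The entries of $L$ span $(\tr(\omega)+\mm^2)/\mm^2$, a subspace of codimension at most $d-1$. In particular $L\ne0$. By Lemma~\ref{rankone} there are three cases.

\smallskip
\emph{Case 1: some $2$-minor of $L$ is nonzero in $\Sym^2V$.}
We may assume that it involves the first two rows and columns. Define $q_{ij}\in J$ for $1\le i,j\le r$ as in Lemma~\ref{key}, with $\varphi=\varphi_1$ and $\psi=\varphi_2$. The natural map
\begin{equation}\label{quad}
\nn^2\to\Sym^2(\nn/\nn^2)\to\Sym^2V
\end{equation}
vanishes on $\nn J$ and takes $q_{12}$ to the given minor. Hence $q_{12}\notin\nn J$. By Lemma~\ref{key}, the elements
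\[
\theta_k=q_{12}\otimes w_k-q_{1k}\otimes w_2+q_{2k}\otimes w_1,\qquad k=3,\dots,r,
\]
lie in $t(J\otimes_S\omega)$. Their images in $J/\nn J\otimes_K\omega/\mm\omega$ are linearly independent, as one sees from the coefficients of $w_3,\dots,w_r$. Therefore $\mu(t(J\otimes_S\omega))\ge r-2$.

\smallskip
\emph{Case 2: the rows of $L$ span a one-dimensional space.}
Then there is a minimal generator $w$ of $\omega$ for which the ideal $\pp=\{\varphi(w):\varphi\in\omega^*\}$ satisfies $\pp+\mm^2=\tr(\omega)+\mm^2$. This property depends only on $w$ modulo $\mm\omega$. Now $\omega$ is isomorphic to an ideal contained in no minimal prime, and $d\geq 1$. By prime avoidance we may therefore assume that $w$ generates $\omega$ at every minimal prime. Then $Rw\cong R$, and $C=\omega/Rw$ is a Cohen--Macaulay module of dimension $d-1$ with $\mu(C)=r-1$.

By Lemma~\ref{key}(a) we have $\pp C=0$. Thus $\dim R/\pp\ge d-1\ge\edim R/\pp$, and $R/\pp$ is regular of dimension $d-1$. It follows that $\pp$ is a prime of height one and that $C\cong(R/\pp)^{r-1}$. The sequence
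\[
0\to\omega\xrightarrow{\ \cdot w\ }\Sym^2\omega\to\Sym^2C\to0
\]
is exact, the first map being injective because it is an isomorphism at the minimal primes. We localize at $\pp$ and write $\kappa$ for the residue field of $R_\pp$. The last term becomes $\kappa^{\binom r2}$. The module $t(\Sym^2\omega)_\pp$ meets $\omega_\pp$ trivially, so it is a $\kappa$-vector space, and it equals the socle of $\Sym^2\omega_\pp$. This socle is the kernel of the connecting map
\[
\kappa^{\binom r2}\to\Ext^1_{R_\pp}(\kappa,\omega_\pp)\cong\kappa .
\]
Consequently $\mu(t(\Sym^2\omega))\ge\binom r2-1\ge r-2$.

\smallskip
\emph{Case 3: the columns of $L$ span a one-dimensional space.}
Then $\varphi(\omega)+\mm^2=\tr(\omega)+\mm^2$ for some $\varphi\in\omega^*$. The module $\omega^*$ is torsion-free of rank one. As in Case~2, after changing $\varphi$ modulo $\mm\omega^*$ we may assume that it generates $\omega^*$ at every minimal prime. Then $\varphi$ is injective, and $R/\varphi(\omega)$ has dimension $d-1$. Its embedding dimension is at most $d-1$, so it is regular. By Lemma~\ref{regular}, $R$ is Gorenstein. Hence this case does not occur.
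\end{proof}

A nearly Gorenstein ring of positive dimension is generically Gorenstein, and if it is not Gorenstein, then $R/\tr(\omega)=K$. So Theorems~\ref{invariant} and~\ref{main} give the result announced in the introduction.

\begin{Corollary}\label{ng}
Let $\dim S/J>0$, and let $I$ be any ideal in the linkage class of $J$ such that $S/I$ is nearly Gorenstein. Then $\type(S/I)\le\lambda(J)+2$. In particular, a nearly Gorenstein licci ring of positive dimension has type at most $2$.
\end{Corollary}

For instance, a nearly Gorenstein numerical semigroup ring $K[[H]]$ of type at least $3$ is never licci, however many generators $H$ has. Likewise, for the $2$-minors of a generic $m\times(m+1)$ matrix we get $\lambda\ge m-2$ from \cite[Theorem 1.1]{FHST}.

The strict inequality in the hypothesis of Theorem~\ref{main} cannot be relaxed, in any dimension.

\begin{Example}\label{sharp}
Let $x_1,\dots,x_c,y_1,\dots,y_d$ be a regular system of parameters of $S$, with $c\ge3$. Put $y=y_1$ if $d>0$, and $y=0$ if $d=0$. Let
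\[
I=(x_1,\dots,x_c),\qquad \fa=(x_1(x_1-y),\dots,x_c(x_c-y)),\qquad J=\fa:I .
\]
Then $J$ is linked to $I$, so it is licci. Since $\omega\cong I/\fa$ and $\fa\subseteq\nn I$, the ring $R$ has type $c$. The natural map $I/\fa\to S/J$ shows that $IR\subseteq\tr(\omega)$, whence $\edim R/\tr(\omega)\le d$. For $d>0$ the ring $R$ is generically Gorenstein, because $S/\fa$ is generically reduced. For $d=0$ we obtain an Artinian nearly Gorenstein licci ring of type $c$.
\end{Example}

\section{Nearly Gorenstein licci rings}

We now look more closely at the rings allowed by Corollary~\ref{ng} when $\lambda(J)=0$. Recall from \cite{GTT} that $R$ is \emph{almost Gorenstein} if there is an exact sequence $0\to R\to\omega\to C\to0$ in which the multiplicity of $C$ equals $\mu(C)$. We write $I_t(X)$ for the ideal of $t$-minors of a matrix $X$.

\begin{Theorem}\label{class}
Let $J$ be licci, or more generally let $\lambda(J)=0$. Assume that $R=S/J$ is nearly Gorenstein but not Gorenstein, and that $d\ge1$. Then $\type(R)=2$ and $d\le4$. Moreover:
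\begin{enumerate}
\item[(a)] If $d\ge3$, then there are a regular local ring $S'$ and a $2\times3$ matrix $X$, whose entries generate the maximal ideal of $S'$ and with $I_2(X)$ of height $2$, such that either
\begin{itemize}
\item $\dim S'\in\{5,6\}$ and $R\cong S'/I_2(X)$, or
\item $\dim S'=6$ and $R\cong S'/(I_2(X)+(g))$, where $g$ is a nonzerodivisor modulo $I_2(X)$.
\end{itemize}
\item[(b)] If $\edim R\ge7$, then $d\le2$, and there is $w\in\omega$ such that $\omega/Rw\cong R/\fb$ with $\edim R/\fb\le1$. If in addition $d=2$, then $R$ is almost Gorenstein.
\end{enumerate}
\end{Theorem}

We first recall the description of $\omega^*$ for rings of type two; compare \cite[Section 3]{HHS}. Let $w_1,w_2$ generate $\omega$. The determinant of any two relations between $w_1$ and $w_2$ annihilates $\omega$, and so it is zero. Hence a relation $vw_1-uw_2=0$ defines a homomorphism $\varphi\in\omega^*$ with $\varphi(w_1)=u$ and $\varphi(w_2)=v$. This shows in particular that all the rings listed in (a) are nearly Gorenstein. If $R$ is generically Gorenstein, then by Lemma~\ref{key}(a) every $\varphi$ arises from a relation. In that case the entries of a presentation matrix of $\omega$ on $w_1,w_2$ generate $\tr(\omega)$, and
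\begin{equation}\label{cyclic}
\omega/Rw_1\cong R/\{\varphi(w_1):\varphi\in\omega^*\}.
\end{equation}

The next lemma is where the Koszul homology enters.

\begin{Lemma}\label{pluecker}
Let $R$ be generically Gorenstein of type two with $\lambda(J)=0$, and let $w_1,w_2$ generate $\omega$. One can choose generators $\varphi_1,\dots,\varphi_m$ of $\omega^*$ and lifts $u_i,v_i\in S$ of $\varphi_i(w_1),\varphi_i(w_2)$ such that the minors $p_{ij}=u_iv_j-u_jv_i$ satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $p_{ij}\in\nn J$ whenever $i,j\ge2$;
\item[(ii)] $p_{ij}\in\nn J$ whenever $\max\{i,j\}\ge4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Start with arbitrary generators and lifts. By Lemma~\ref{key}(a) we have $p_{ij}\in J$. For four indices $i,j,k,l$ consider
\[
P=p_{ij}\cdot p_{kl}-p_{ik}\cdot p_{jl}+p_{il}\cdot p_{jk}\in\Sym^2_SJ .
\]
By the Pl\"ucker relation $P$ maps to zero in $J^2$, so Lemma~\ref{sym} allows us to view it as an element of $H_1(J)$. Let $\pp$ be a minimal prime of $J$. One of $w_1,w_2$ generates $\omega_\pp$, say $w_2=sw_1$ with $s\in S_\pp$. Then $z_i=v_i-su_i\in J_\pp$ and $p_{ij}=u_iz_j-u_jz_i$. Substituting these expressions, with the $u_i$ as scalars, gives $P=0$ in $\Sym^2J_\pp$. Thus $P\in t(H_1(J))=0$.

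It follows that for every linear form $h\colon J/\nn J\to K$ the bivector
\[
\sum_{i<j}h(p_{ij})\,e_i\wedge e_j\in\textstyle\bigwedge^2K^m
\]
satisfies the Pl\"ucker relations. So these bivectors form a linear space whose nonzero members are decomposable and correspond to planes in $K^m$. Any two of these planes meet nontrivially, since otherwise the sum of the two bivectors would have rank $4$. Hence the planes all contain one line, or they all lie in one $3$-dimensional subspace. After transforming the $\varphi_i$, $u_i$ and $v_i$ by a matrix in $\GL_m(S)$, the line is spanned by $e_1$, or the subspace is spanned by $e_1,e_2,e_3$. These are conditions (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
By Theorem~\ref{main}, $R$ has type $2$. Choose generators as in Lemma~\ref{pluecker}, and let $L$ be the $2\times m$ matrix of the classes of the $u_i$ and $v_i$ in $V=\mm/\mm^2$. Its entries span $V$. By \eqref{quad}, a $2$-minor of $L$ vanishes whenever the corresponding $p_{ij}$ lies in $\nn J$. We claim that, after a change of the generators $w_1,w_2$, one of the following holds:
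\begin{enumerate}
\item[($\alpha$)] $V$ is spanned by the entries of at most three columns of $L$;
\item[($\beta$)] the second row of $L$ is zero outside the first column.
\end{enumerate}
Suppose first that all $2$-minors formed from the columns $2,\dots,m$ vanish. By Lemma~\ref{rankone}, either these columns span a space of dimension at most one, which gives ($\alpha$), or the two rows of this submatrix are linearly dependent, which gives ($\beta$). Otherwise condition (ii) of Lemma~\ref{pluecker} holds and the minor of columns $2$ and $3$ is nonzero. Each later column has zero minor with both of these, so it is zero, and ($\alpha$) holds.

Assume ($\beta$), and put $\fb=(u_1,\dots,u_m)R$. Then $\mm=\fb+v_1R$, so $\edim R/\fb\le1$, and $\omega/Rw_1\cong R/\fb$ by \eqref{cyclic}. Suppose that $d\ge2$. Then $\dim R/\fb<d$, so $w_1$ generates $\omega$ at all minimal primes. Thus $Rw_1\cong R$, and $R/\fb$ has depth at least $d-1$. Hence $d=2$ and $R/\fb$ is a discrete valuation ring, which shows that $R$ is almost Gorenstein.

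Assume ($\alpha$). Then $\edim R\le6$. Since $R$ is not a hypersurface, $\edim R\ge d+2$, and so $d\le4$. We have now proved everything except (a), and we have seen that $d\ge3$ forces ($\alpha$).

Let $d\ge3$. Write $R=S'/J'$, where $(S',\nn')$ is a regular quotient of $S$ and $J'\subseteq(\nn')^2$. If $\dim S'=d+2$, then $J'=I_2(X)$ for a $2\times3$ matrix $X$ which presents $\omega$, by the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}. From $I_1(X)R=\tr(\omega)=\mm$ we get $I_1(X)=\nn'$.

The only other possibility is $d=3$ and $\dim S'=6$. The three columns in ($\alpha$) give three relations of $\omega$. Lift them to the columns of a $2\times3$ matrix $X$ over $S'$. The entries of $X$ form a regular system of parameters, and $I_2(X)\subseteq J'$. The initial forms of the $2$-minors of $X$ are the minors of a generic matrix, so $I_2(X)$ has height $2$. Thus $T=S'/I_2(X)$ is Cohen--Macaulay of dimension $4$, its canonical module is presented by $X$, and there is a surjection $\pi\colon\omega_T\to\omega$. It remains to show that the ideal $\mathfrak c=J'/I_2(X)$ is isomorphic to $T$.

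By the depth lemma $\mathfrak c$ is a maximal Cohen--Macaulay $T$-module. Dualizing $0\to\mathfrak c\to T\to R\to0$ gives an exact sequence
\[
0\to\omega_T\xrightarrow{\ \iota\ }N\to\omega\to0,\qquad N=\Hom_T(\mathfrak c,\omega_T)\cong\Ext^2_{S'}(\mathfrak c,S').
\]
We claim that $\iota(\omega_T)\subseteq\nn'N$. The three minors of $X$ are linearly independent modulo $(\nn')^3$, so they are part of a minimal system of generators of $J'$. Their two Hilbert--Burch syzygies have linearly independent linear parts, so they are part of a minimal system of syzygies of $J'$. Hence $\Tor_2^{S'}(T,K)\to\Tor_2^{S'}(R,K)$ is injective, and $\Tor_2^{S'}(\mathfrak c,K)\to\Tor_2^{S'}(T,K)$ is zero. Since $\mathfrak c$ and $T$ have projective dimension $2$ over $S'$, the latter map is the $K$-dual of $\iota\otimes K$. This proves the claim.

Because $\Ext^1_T(\omega_T,\omega_T)=0$, the map $\pi$ lifts to $\tau\colon\omega_T\to N$. By the claim and Nakayama's lemma, $\tau$ is surjective. At a minimal prime of $T$ the modules $\omega_T$ and $N$ have the same length, as $\dim R<\dim T$. So the kernel of $\tau$ is torsion, and hence zero. Finally, $\mathfrak c\cong\Hom_T(N,\omega_T)\cong T$ by \cite[Theorem 3.3.10]{BH}.
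\end{proof}

\end{document}
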